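\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\mathscr I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\adj}{\mathcal{A}dj_H(\vp)}
\newcommand{\Adj}{\mathrm{Adj}(\mathfrak a^c,H)}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ri}{ri}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title[Howald's theorem for toric psh functions]
{A short proof of Howald's theorem for toric plurisubharmonic functions}
\author{Claude}
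\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multiplier ideal of a toric plurisubharmonic function can be read on its
Newton convex body, by a theorem of Guenancia, also obtained by Rashkovskii.
In the first part of this note we deduce that theorem from Bessel's inequality
on a polydisk and from concavity along a segment. In the second part, which is
a complement, we shorten the proofs of Guenancia's two theorems on adjoint
ideals.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The multiplier ideal sheaf $\I(\vp)$ of a plurisubharmonic (psh) function $\vp$
is formed by the holomorphic germs $f$ for which $|f|^2e^{-2\vp}$ is locally
integrable. When $\vp$ comes from a monomial ideal, Howald \cite{How} computed
$\I(\vp)$ from the Newton polyhedron, and McNeal and Zeytuncu \cite{MZ} later
gave an analytic proof of his formula. Guenancia \cite{Gue} and Rashkovskii
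\cite{Ras} extended the formula to all \emph{toric} psh functions, that is,
those depending only on $|z_1|,\dots,|z_n|$. The polyhedron is then replaced by
the Newton convex body $P(\vp)$, the set of $\lambda\in\R^n$ such that
$|z_1|^{\lambda_1}\cdots|z_n|^{\lambda_n}e^{-\vp}$ is bounded. Our main purpose
is to give a simpler proof of this extension.

\begin{thma}[\cite{Gue}, \cite{Ras}]
Let $\vp$ be a toric psh function on a polydisk centered at $0\in\C^n$, and let
$\one=(1,\dots,1)$. The ideal $\I(\vp)$ is generated by monomials, and
\[ z^\alpha\in\I(\vp)\quad\Longleftrightarrow\quad\alpha+\one\in\Int P(\vp). \]
\end{thma}

Both original proofs first reduce to monomials by a weighted Parseval identity,
and then decide when an integral over an orthant converges. For this, Guenancia
proves an integrability criterion for concave functions, using Hahn--Banach
separation, almost everywhere differentiability and Fubini's theorem along
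rays. Rashkovskii replaces $\vp$ by its homogeneous indicator, which he
identifies with a Green-type envelope, and uses the semicontinuity theorem of
Demailly and Koll\'ar \cite{DK}. Seo's recent generalization to singular toric
spaces \cite{Seo} goes through Legendre transforms and recession functions.

The proof given here needs no integrability criterion. Suppose that $z^\alpha$
occurs in some $f\in\I(\vp)$. Bessel's inequality and the maximum principle on
the polydisk of polyradius $(|z_1|,\dots,|z_n|)$ show at once that
\[ |z^{\alpha+\one}|\,e^{-\vp(z)}\longrightarrow0
   \qquad\text{as } z_1\cdots z_n\to0, \]
because the volume of that polydisk tends to $0$. Concavity improves this
$o(1)$ to $O(|z_1\cdots z_n|^\ep)$, which is exactly the statement
$\alpha+\one\in\Int P(\vp)$.

Each of the two steps has a classical model. Bounding a holomorphic function by
its weighted $L^2$ norm and the supremum of the weight is the elementary half
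of Demailly's approximation theorem \cite{Dem92}. The concavity step is the
last step in the usual proof that integrable log-concave functions decay
exponentially \cite[\S2.2]{BGVV}. Moreover, the boundedness of
$z_1\cdots z_nfe^{-\vp}$ is noted in \cite{Gue} as a consequence of Theorem A.
The simplification comes from proving a pointwise bound first, in its $o(1)$
form, and deriving the whole theorem from it.

\medskip
The second part deals with the two other principal results of \cite{Gue}, which
concern adjoint ideals. The definitions are recalled in \S\ref{sec:prel}.

\begin{thmb}[\cite{Gue}]
Let $\fa\subset\C[z_1,\dots,z_n]$ be a monomial ideal not contained in $(z_1)$,
let $H=\{z_1=0\}$ and let $c>0$. Write $P(\fa)$ for the Newton polyhedron,
$F_1=P(\fa)\cap\{x_1=0\}$, $\ri F_1$ for the relative interior of $F_1$, and
$\widetilde\one=(0,1,\dots,1)$. Then $\Adj$ is generated by monomials, and
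\[ z^\beta\in\Adj\quad\Longleftrightarrow\quad
   \beta+\widetilde\one\in c\,\Int P(\fa)\;\cup\;c\,\ri F_1 . \]
\end{thmb}

\begin{thmc}[\cite{Gue}]
Let $H$ be a smooth hypersurface of a complex manifold $X$. Let $\vp$ be psh on
$X$ and not identically $-\infty$ on any component of $H$, and assume that
$e^\vp$ is locally H\"older continuous. Then restriction to $H$ gives an exact
sequence
\[ 0\longrightarrow\I_+(\vp)\otimes\mathcal O_X(-H)\longrightarrow\adj
   \longrightarrow\I_+(\vp_{|H})\longrightarrow0 . \]
\end{thmc}

We obtain Theorem B formally from Theorem A and the classical algebraic
adjunction sequence. For Theorem C the gain is more modest. We keep the plan of
\cite{Gue}, which comes from \cite{DK}, and the use of the
Ohsawa--Takegoshi--Manivel theorem, but a sub-mean value inequality replaces
the Taylor expansion and its error term. No result proved in \cite{Gue} is used
in this note.

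\section{Toric plurisubharmonic functions}

\subsection{The Newton convex body}\label{sec:body}

Let $\vp\not\equiv-\infty$ be a toric psh function on a bounded polydisk
$\Delta$ centered at $0$. Let $\Delta^*$ be the set of points of $\Delta$ with
no zero coordinate, and write $|z|^\lambda=\prod_i|z_i|^{\lambda_i}$. We use
two textbook facts \cite[Ch.~I, \S5]{Dem}, which are the maximum principle and
the three circles theorem for $\vp$:
\begin{enumerate}
\item[(M)] $\vp(w)\le\vp(z)$ whenever $|w_i|\le|z_i|$ for all $i$;
\item[(C)] the function $g(x)=-\vp(e^{-x_1},\dots,e^{-x_n})$ is finite and
concave.
\end{enumerate}

\begin{defi}
The Newton convex body $P(\vp)$ is the set of $\lambda\in\R^n$ such that
$g-\langle\lambda,\cdot\rangle$ is bounded above, or equivalently such that
$|z|^\lambda e^{-\vp(z)}$ is bounded on $\Delta^*$.
\end{defi}

Clearly $P(\vp)+\R_+^n\subset P(\vp)$, so that
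\begin{equation}\label{eq:int}
\lambda\in\Int P(\vp)\quad\Longleftrightarrow\quad
\lambda-\ep\one\in P(\vp)\ \text{ for some }\ep>0 .
\end{equation}
Dilating the coordinates does not change $P(\vp)$. Neither does shrinking
$\Delta$, because for $0<\theta<1$ property (M) gives
$|z|^\lambda e^{-\vp(z)}\le
\theta^{-\sum\lambda_i}\,|\theta z|^\lambda e^{-\vp(\theta z)}$.

\subsection{A pointwise estimate}

For $z\in\Delta^*$, set $\Delta_z=\{w\in\C^n;\ |w_i|<|z_i|\text{ for all }i\}$.

\begin{lemm}\label{lem:pt}
If $f=\sum a_\alpha z^\alpha$ is holomorphic on $\Delta$, then for all
$\alpha\in\N^n$ and $z\in\Delta^*$,
\[ \frac{\pi^n|a_\alpha|^2}{\prod_i(\alpha_i+1)}\,
   |z^{\alpha+\one}|^2e^{-2\vp(z)}\le\int_{\Delta_z}|f|^2e^{-2\vp}\,dV . \]
\end{lemm}

\begin{proof}
The left-hand side equals
$e^{-2\vp(z)}\int_{\Delta_z}|a_\alpha w^\alpha|^2\,dV(w)$. Since monomials are
orthogonal on $\Delta_z$, this is at most
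$e^{-2\vp(z)}\int_{\Delta_z}|f|^2\,dV$. Finally $e^{-2\vp(z)}\le e^{-2\vp}$ on
$\Delta_z$, by (M).
\end{proof}

\subsection{The multiplier ideal}

In \cite{Gue}, Theorem A is stated for the ideal of global sections on
$\Delta$, and in \cite{Ras} for the stalk at $0$. The next statement contains
both versions.

\begin{theo}\label{thm:main}
Let $E=\{\alpha\in\N^n;\ \alpha+\one\in\Int P(\vp)\}$.
\begin{enumerate}
\item[(i)] If $\alpha\in E$, then $|z^\alpha|^2e^{-2\vp}$ is integrable on
$\Delta$.
\item[(ii)] If $f=\sum a_\alpha z^\alpha\in\I(\vp)_0$ and $a_\alpha\ne0$, then
$\alpha\in E$.
\item[(iii)] Finitely many $z^\alpha$ with $\alpha\in E$ generate both
$\I(\vp)_0$ and $H^0(\Delta,\I(\vp))$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) By \eqref{eq:int}, we have
$|z^\alpha|^2e^{-2\vp}\le C\,|z_1\cdots z_n|^{2\ep-2}$ on $\Delta^*$ for some
$\ep>0$, and the right-hand side is integrable.

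\smallskip
(ii) After shrinking and dilating, we may assume that $\Delta$ contains the
closed unit polydisk, that $f$ is holomorphic on $\Delta$, and that
$|f|^2e^{-2\vp}\in L^1(\Delta)$. For $x\in\R_+^n$, put $|x|=x_1+\dots+x_n$ and
\[ h(x)=g(x)-\langle\alpha+\one,x\rangle . \]
At the point $z=(e^{-x_1},\dots,e^{-x_n})$, Lemma \ref{lem:pt} reads
\[ e^{2h(x)}\le C\int_{\Delta_z}|f|^2e^{-2\vp}\,dV,
   \qquad\text{where }\ \mathrm{vol}(\Delta_z)=\pi^ne^{-2|x|}. \]
Hence $h$ is bounded above and, by absolute continuity of the integral,
$h(x)\to-\infty$ as $|x|\to\infty$.

Choose $R>0$ such that $h\le h(0)-1$ on $\{|x|=R\}$. If $|x|\ge R$ and
$t=R/|x|$, the concavity of $h$ gives
\[ (1-t)h(0)+t\,h(x)\le h(tx)\le h(0)-1,
   \qquad\text{that is,}\qquad h(x)+\frac{|x|}R\le h(0). \]
If $|x|\le R$, then $h(x)+|x|/R\le\sup h+1$. So $h(x)+|x|/R$ is bounded above
on $\R_+^n$. This says that $\alpha+\one-\frac1R\one\in P(\vp)$, and
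$\alpha\in E$ by \eqref{eq:int}.

\smallskip
(iii) Since $\C[z_1,\dots,z_n]$ is noetherian, there are
$\beta^1,\dots,\beta^m\in E$ such that each $z^\alpha$ with $\alpha\in E$ is
divisible by some $z^{\beta^j}$. These $m$ monomials are sections of $\I(\vp)$
by (i). If $f\in\I(\vp)_0$, then (ii) allows us to group the terms of its
Taylor series as $f=\sum_jz^{\beta^j}f_j$. By absolute convergence, the series
$f_j$ converge on every polydisk centered at $0$ on which $f$ is holomorphic.
\end{proof}

This completes the proof of Theorem A.

\begin{rema}
The same monomials generate $\I(\vp)$ at every point of $\Delta$. Indeed, this
sheaf is coherent by Nadel's theorem \cite{Nad}, so Cartan's theorem A shows
that it is generated by its global sections.
\end{rema}

\subsection{Two consequences}

For $\fa=(z^{\alpha^1},\dots,z^{\alpha^k})$, the Newton polyhedron is
$P(\fa)=\mathrm{conv}(\alpha^1,\dots,\alpha^k)+\R_+^n$. The algebraic
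multiplier ideal $\mathcal J(\fa^c)$ corresponds to $\I(\vp)$ with
$\vp=c\max_j\log|z^{\alpha^j}|$, by \cite[\S9.3.D]{Laz}.

\begin{coro}[Howald \cite{How}]\label{cor:how}
For $c>0$, the ideal $\mathcal J(\fa^c)$ is monomial, and it contains
$z^\beta$ if and only if $\beta+\one\in c\,\Int P(\fa)$.
\end{coro}

\begin{proof}
Here $g=c\min_j\langle\alpha^j,\cdot\rangle$ is homogeneous. So
$\lambda\in P(\vp)$ if and only if $g\le\langle\lambda,\cdot\rangle$ on
$\R_+^n$, and these inequalities define $cP(\fa)$.
\end{proof}

We also recover the toric case of strong openness, a property since established
for all psh functions by Guan and Zhou \cite{GZ}.

\begin{coro}
If $\vp$ is toric, then $\I(p\vp)_0=\I(\vp)_0$ for $p>1$ close to $1$.
\end{coro}

\begin{proof}
We have $P(p\vp)=pP(\vp)$, and the finitely many points $(\beta^j+\one)/p$ stay
in $\Int P(\vp)$ for $p$ close to $1$.
\end{proof}

\section{Adjoint ideal sheaves}

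\subsection{Preliminaries}\label{sec:prel}

Let $H$ be a smooth irreducible hypersurface of a smooth variety $X$, and let
$\fa$ be an ideal that does not vanish identically on $H$. Take a log
resolution $\mu:X'\to X$ of $\fa$ and $H$. Write
$\fa\,\mathcal O_{X'}=\mathcal O_{X'}(-D)$, and let $H'$ be the strict
transform of $H$. The algebraic adjoint ideal is
\[ \Adj=\mu_*\mathcal O_{X'}\big(K_{X'/X}-\lfloor cD\rfloor-\mu^*H+H'\big). \]
It is independent of $\mu$, and restriction to $H$ gives an exact sequence
\begin{equation}\label{eq:alg}
0\longrightarrow\mathcal J(\fa^c)\otimes\mathcal O_X(-H)\longrightarrow\Adj
\longrightarrow\mathcal J((\fa_{|H})^c)\longrightarrow0 ,
\end{equation}
see \cite[proof of Theorem 9.5.1]{Laz} and \cite[\S3]{Laz2}.

In the analytic setting, put $\I_+(\vp)=\bigcup_{p>1}\I(p\vp)$, and choose
local coordinates $(t,w)\in\C\times\C^{n-1}$ in which $H=\{t=0\}$. Following
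\cite{Gue}, $\adj$ is the sheaf of holomorphic germs $F$ such that
\begin{equation}\label{eq:adj}
\frac{|F|^2e^{-2p\vp}}{|t|^2\log^2|t|}
\end{equation}
is locally integrable for some $p>1$. Outside $H$ it is simply $\I_+(\vp)$. We
shall use the following form of the extension theorem.

\begin{theo}[Ohsawa--Takegoshi--Manivel, see \cite{Dem00}]\label{thm:otm}
Let $U\subset\{|t|<e^{-1}\}$ be a bounded pseudoconvex open set and let $u$ be
psh on $U$. Every holomorphic function $f$ on $U\cap H$ with
$\int_{U\cap H}|f|^2e^{-2u}\,dV<\infty$ has a holomorphic extension $F$ to $U$
such that $\int_U|F|^2e^{-2u}\,|t|^{-2}(\log|t|)^{-2}\,dV<\infty$.
\end{theo}

\subsection{The monomial case}

\begin{proof}[Proof of Theorem B]
Since $\fa$ and $H$ are invariant under $(\C^*)^n$, so is $\Adj$, which is
therefore monomial. We combine \eqref{eq:alg} with Corollary \ref{cor:how}.

If $\beta_1\ge1$, then $z^\beta$ vanishes on $H$. It lies in $\Adj$ if and only
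if $z^\beta/z_1\in\mathcal J(\fa^c)$, that is,
$\beta+\widetilde\one\in c\,\Int P(\fa)$.

If $\beta_1=0$, then, as $\Adj$ is monomial, it contains $z^\beta$ if and only
if its restriction $\mathcal J((\fa_{|H})^c)$ does. The Newton polyhedron of
$\fa_{|H}$ is $F_1$, so this means $\beta+\widetilde\one\in c\,\ri F_1$.

The two cases give the theorem, because $\Int P(\fa)\subset\{x_1>0\}$ and
$F_1\subset\{x_1=0\}$.
\end{proof}

\subsection{The analytic adjunction sequence}

\begin{proof}[Proof of Theorem C]
Only points of $H$ need to be considered. We work on a small polydisk
$U=\{|t|<r\}\times W$ with $r<e^{-1}$, and we put $\psi(w)=\vp(0,w)$. We may
assume that $\vp\le0$ and that $e^{\vp(t,w)}\le e^{\psi(w)}+L|t|^\gamma$ on $U$,
for some $L,\gamma>0$. Below, $1<q<p$.

\smallskip
\emph{Restriction maps $\adj$ into $\I_+(\psi)$.} Suppose that \eqref{eq:adj}
is integrable on $U$. For almost every $w$ we have $\psi(w)>-\infty$, and we
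then set $\rho=re^{\psi(w)/\gamma}\le r$. On the disk $|t|<\rho$ we have
$\vp(t,w)\le\psi(w)+\log(1+Lr^\gamma)$. The mean of $|F(\cdot,w)|^2$ on any
circle centered at $0$ is at least $|F(0,w)|^2$, and
$\int_0^\rho ds/(s\log^2s)=1/|\log\rho|$. Therefore
\[ \int_{|t|<\rho}\frac{|F|^2e^{-2p\vp}}{|t|^2\log^2|t|}\,dV(t)
   \ \ge\ c_1\,\frac{|F(0,w)|^2e^{-2p\psi(w)}}{|\log r|+|\psi(w)|/\gamma}
   \ \ge\ c_2\,|F(0,w)|^2e^{-2q\psi(w)}, \]
where $c_1,c_2>0$ do not depend on $w$. Integrating in $w$ gives
$F_{|H}\in\I(q\psi)$.

\smallskip
\emph{The kernel is $t\,\I_+(\vp)$.} Let $F=tG$ and $\ell=-\log|t|\ge1$, so
that \eqref{eq:adj} equals $|G|^2e^{-2p\vp}\ell^{-2}$. If $G\in\I_+(\vp)$, then
clearly $F\in\adj$. Conversely, according as $e^{-(p-q)\vp}\ge\ell$ or not, one
of the two terms on the right of
\[ e^{-2q\vp}\le e^{-2p\vp}\ell^{-2}+\ell^{\,2q/(p-q)} \]
already dominates the left-hand side. All powers of $\ell$ are integrable on
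$U$ and $G$ is locally bounded. So if \eqref{eq:adj} is integrable, then
$G\in\I(q\vp)$.

\smallskip
\emph{Restriction is onto.} Given a germ of $\I(p\psi)$, apply Theorem
\ref{thm:otm} on a small enough $U$ with $u=p\vp$.
\end{proof}

\end{document}
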